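\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Stability and instability of the operational characterizations of the Choquet simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stability of the characterizations of the Choquet simplex}
\institute{}
\maketitle

\begin{abstract}
A compact convex set is a Choquet simplex exactly when its $2$-outcome measurements are pairwise compatible. We determine what remains of this theorem when a small error $\eps$ is allowed. In dimension $n$ the set is within $O(\eps\log n)$ of a simplex, and this order is optimal. In infinite dimension the theorem is unstable: for each $\eps>0$ there is a state space, far from every simplex, on which all measurements together are $\eps$-compatible. In contrast, approximate refinability of decompositions of states and approximate broadcasting each force closeness to a simplex, at a linear rate independent of the dimension. As an application, every real Banach space with projection constant $1+\eps$, where $\eps$ is small, is $(1+O(\eps))$-isomorphic to $C(X)$ for an extremally disconnected compact space $X$.
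\end{abstract}

\section{Introduction and main results}\label{sec:intro}

In what follows scalars are real, $K$ is a nonempty compact convex set in a locally convex Hausdorff space, and $A(K)$ is the ordered Banach space of continuous affine functions on $K$, with unit $e\equiv1$. An \emph{effect} is an element $a$ with $0\le a\le e$, and a \emph{measurement} is a finite family of effects with sum $e$. Finitely many measurements are \emph{compatible} if they are the marginals of one measurement.

When $K$ is read as the state space of a physical system, the classical systems are the Choquet simplexes. Pl\'avala \cite{Pl} proved in finite dimension, and Kuramochi \cite{Ku} in general, that $K$ is a Choquet simplex if and only if every two $2$-outcome measurements are compatible. In finite dimension simplexes are also singled out by the possibility of broadcasting \cite{BBLW} and by the absence of entanglement \cite{ALPP}. These theorems have exact hypotheses, which no experiment can verify. Degrees of incompatibility of general state spaces have been studied, for example in \cite{BHSS,Je}. The question of this paper is whether a system with little incompatibility is nearly classical.

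We call measurements $(a^x_k)_k$, $x=1,\dots,g$, \emph{$\eps$-compatible} if there are compatible measurements $(\tilde a^x_k)_k$ with $a^x_k\le(1+\eps)\tilde a^x_k$. This is the usual robustness of incompatibility \cite{Ha}. Let $\iota(K)$ be the infimum of those $\eps\ge0$ for which every two $2$-outcome measurements are $\eps$-compatible.

Let $\delta(K)$ be the infimum of those $\delta\in[0,1]$ for which there are a compact Hausdorff space $X$ and a positive unital linear bijection
\[
 T\colon A(K)\to C(X),\qquad \|T^{-1}\|\le1+\delta .
\]
We put $\delta(K)=1$ if there is no such $\delta$. In finite dimension the condition says that
$\Sigma\subset K\subset(1+\frac\delta2)\Sigma-\frac\delta2\Sigma$
for some simplex $\Sigma$. The letter $C$ on its own denotes positive absolute constants, which we do not compute.

Our first result answers the question in finite dimension.

\begin{theorem}\label{thm:log}
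If $\dim K=n\ge1$, then
\[
 \tfrac14\,\iota(K)\le\delta(K)\le C\,\iota(K)\log(n+1).
\]
The logarithm cannot be improved: for $n\ge2$ and $0<\eps<1/\log_2n$ there is an $n$-dimensional $K$ with $\delta(K)\ge\frac14\eps\log n$ on which every two measurements, with any numbers of outcomes, are $\eps$-compatible.
\end{theorem}

In infinite dimension the answer is negative, even if all measurements are tested at once.

\begin{theorem}\label{thm:counter}
For every $\eps>0$ there is a $K$ such that $A(K)$ has a Banach predual, every finite family of measurements on $A(K)$ is $\eps$-compatible, and neither $A(K)$ nor $A(K)^{**}$ is isomorphic as a Banach space to any $C(X)$.
\end{theorem}

Two other signs of classicality turn out to be stable in all dimensions. The first concerns decompositions of states. Put
\begin{equation}\label{eq:sigma}
 \sigma_m(K):=\sup\Big\{\sum_{j=1}^2\mu_j(a_j)-\sum_{k=1}^m\nu_k(b_k)\Big\},\qquad
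 \sigma(K):=\sup_m\sigma_m(K),
\end{equation}
where $\mu_j,\nu_k\in A(K)^*$ are positive, $\mu_1+\mu_2=\sum_k\nu_k$ is a state, and $a_j,b_k$ are effects with $a_j\le b_k$ for all $j,k$. The expression in braces is at most $0$ if the two decompositions have a common refinement. In physical terms, $\sigma(K)$ is the largest violation of a family of steering inequalities. Let $K''$ be the state space of $A(K)^{**}$.

\begin{theorem}\label{thm:steer}
For every $K$ we have $\sigma(K)\le\delta(K'')\le C\sigma(K)$. If $A(K)$ has a Banach predual, then also $\sigma(K)\le\delta(K)\le C\sigma(K)$.
\end{theorem}

The second is broadcasting. Let $\beta(K)$ be the infimum of those $\eps$ for which there is a bilinear map $B\colon A(K)\times A(K)\to A(K)$ with $B(e,e)=e$, with $B(a,b)\ge0$ for $a,b\ge0$, and with
\begin{equation}\label{eq:marg}
 \|B(a,e)-a\|\le\eps\|a\|,\qquad\|B(e,a)-a\|\le\eps\|a\|\qquad(a\in A(K)).
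\end{equation}
Such a $B$ describes a device making two approximate copies of a state. Let $\delta_+(K)$ be the infimum of $\max(\|ST-\id\|,\|TS-\id\|)$ over all compact Hausdorff spaces $X$ and positive unital maps $T\colon A(K)\to C(X)$ and $S\colon C(X)\to A(K)$. It is the error with which the system and a classical one can be converted into each other.

\begin{theorem}\label{thm:broad}
If $A(K)$ has a Banach predual, then $\beta(K)\le\delta_+(K)\le C\beta(K)$.
\end{theorem}

Thus if two copies can be made with error $\eps$, then any number can be made with error $C\eps$, by the map $(a_1,\dots,a_N)\mapsto S(Ta_1\cdots Ta_N)$. For general $K$ the theorem applies to $K''$, and the Arens extension of $B$ shows that $\beta(K'')\le\beta(K)$. The sets of Theorem~\ref{thm:counter} have $\sigma(K),\beta(K)\ge1/C$. Hence incompatibility is quantitatively inequivalent to both steering and no-broadcasting.

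The last result concerns Banach spaces. A \emph{$\mathcal P_\lambda$-space} is a Banach space that is the range of a projection of norm at most $\lambda$ on every Banach space containing it. The $\mathcal P_1$-spaces are, up to isometry, the spaces $C(X)$ with $X$ extremally disconnected \cite{Go,Na,Ke}. An old problem asks whether every $\mathcal P_\lambda$-space is isomorphic to one of them; see \cite{Zi2}. We solve it for $\lambda$ near $1$. The method says nothing about large $\lambda$.

\begin{theorem}\label{thm:inj}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, every nonzero $\mathcal P_{1+\eps}$-space is at Banach--Mazur distance at most $1+C\eps$ from $C(X)$ for some extremally disconnected compact Hausdorff space $X$.
\end{theorem}

Zippin \cite{Zi1} showed that finite-dimensional $\mathcal P_{1+\eps}$-spaces are uniformly close to $\ell_\infty^n$, and related perturbation theorems for subspaces of $L_1$ are due to Alspach and Johnson \cite{Al,AJ}. We know of no earlier proof for arbitrary $\mathcal P_{1+\eps}$-spaces. The closest relative of Theorem~\ref{thm:broad} is Kitaev's theorem \cite{Ki} that a finite-dimensional approximate $C^*$-algebra is near an exact one, with linear and dimension-free bounds. We borrow from it the idea of alternating extension steps with steps that reduce the error. The logarithm in Theorem~\ref{thm:log} arises much as in the Hyers--Ulam theorem on approximately convex functions (cf.\ \cite{DHR}).

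The spaces $A(K)$ are precisely the order-unit Banach spaces \cite[II.1]{Alf}, so we also write $\iota(E)$, $\sigma(E)$ and so on for $E=A(K)$. All our positive results rest on the following statement.

\begin{theorem}\label{thm:main}
There is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and let $(E,e)$ be an order-unit Banach space with $\sigma(E)<\eps$. Suppose that there is a projection $\Pi$ of $E^{**}$ onto $E$ with $\|\Pi\|\le1+\eps$. Then there are an extremally disconnected compact Hausdorff space $X$ and a positive unital bijection $T\colon E\to C(X)$ with $\|T^{-1}\|\le1+C\eps$.
\end{theorem}

Section~\ref{sec:prel} relates $\iota$ and $\sigma$ to approximate interpolation. Theorems~\ref{thm:main} and~\ref{thm:steer} are proved in Section~\ref{sec:main}, and the others in Sections~\ref{sec:log}--\ref{sec:inj}.

\section{Preliminary}\label{sec:prel}

Let $(E,e)$ be an order-unit Banach space. We use the following standard facts \cite{Alf,Ku}. Each $\psi\in E^*$ can be written as $\psi_+-\psi_-$ with $\psi_\pm\ge0$ and $\|\psi\|=\psi_+(e)+\psi_-(e)$. The bidual is an order-unit Banach space, and its effects are weak$*$ limits of effects of $E$. If $E$ has a Banach predual, then its positive cone is weakly$*$ closed and there is a projection of norm one from $E^{**}$ onto $E$.

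If $U$ is a unital linear map of norm at most $1+\eps$ between order-unit spaces, then applying $U$ to $a-Re/2$ gives
\begin{equation}\label{eq:almostpos}
 0\le a\le Re\implies Ua\ge-\tfrac12R\eps e .
\end{equation}
If $X$ is compact and totally disconnected, the unit ball of $C(X)$ is the closed convex hull of the functions $2\cdot1_A-1$ with $A$ clopen. So for bounded operators $U,U'$ defined on $C(X)$ with $U1=U'1$,
\begin{equation}\label{eq:clopen}
 \|U-U'\|\le2\sup_{A\text{ clopen}}\|U1_A-U'1_A\| .
\end{equation}

\begin{lemma}\label{lem:dual}
The number $\sigma_m(E)$ is the infimum of those $\eps>0$ such that, for all effects $a_j\le b_k$ $(j\le2,\ k\le m)$, there is $c\in E$ with $a_j\le c\le b_k+\eps e$ for all $j,k$.
\end{lemma}
\begin{proof}
If $c$ exists, then $\sum\mu_j(a_j)\le\sum\mu_j(c)=\sum\nu_k(c)\le\sum\nu_k(b_k)+\eps$. Otherwise the affine subspace $\{((c-a_j)_j,(b_k+\eps e-c)_k):c\in E\}$ misses the positive cone of $E^{2+m}$, which has interior points. Separation gives positive functionals, not all zero, with
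\[
 \sum_j\mu_j(c-a_j)+\sum_k\nu_k(b_k+\eps e-c)\le0\qquad(c\in E).
\]
Hence $\sum\mu_j=\sum\nu_k\neq0$, and after normalization we get $\sigma_m(E)\ge\eps$.
\qed\end{proof}

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[(i)]
\item $1+\sigma_{2m}(E)\le(1+\sigma_2(E))(1+\sigma_m(E))$.
\item If $\dim E=n+1$, then $\sigma(E)=\sigma_{n+2}(E)$.
\item $\sigma(E^{**})=\sigma(E)$.
\item If a positive unital map $T\colon E\to C(X)$ has a linear left inverse $S$ with $\|S\|\le1+\eps$, then $\sigma(E)\le\eps$. In particular $\sigma(E)\le\delta(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\eps>\sigma_m(E)$ and $\eps'>\sigma_2(E)$. Divide the $2m$ upper bounds into two groups of $m$ and take interpolants $c',c''$ with error $\eps$. Both lie between $0$ and $(1+\eps)e$. By rescaling, we can interpolate between $a_1,a_2$ and $c',c''$ with error $\eps'(1+\eps)$.

(ii) Apply Helly's theorem to the convex sets $\{c:a_1,a_2\le c\le b_k+\eps e\}$, indexed by $k$.

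(iii) The inequality $\ge$ is clear from \eqref{eq:sigma}. Let $\eps>\sigma(E)$ and let $a_j\le b_k$ be effects of $E^{**}$. Take a net of tuples $(a_j^\alpha,b_k^\alpha,d_{jk}^\alpha)$ of effects of $E$ converging weakly$*$ to $(a_j,b_k,b_k-a_j)$. Then $b_k^\alpha-a_j^\alpha-d_{jk}^\alpha\to0$ weakly in $E$. By Mazur's theorem we may pass to convex combinations of tails and assume that the largest norm $\theta_\alpha$ of these elements tends to $0$. Interpolate with error $\eps$ between the effects $a_j^\alpha/(1+\theta_\alpha)\le(b_k^\alpha+\theta_\alpha e)/(1+\theta_\alpha)$, and take a weak$*$ cluster point of the interpolants.

(iv) By \eqref{eq:almostpos}, $c=S(\max(Ta_1,Ta_2))+\eps e/2$ satisfies $a_j\le c\le b_k+\eps e$. For the last assertion note also that $\sigma(E)\le1$.
\qed\end{proof}

\begin{lemma}\label{lem:iota}
$\frac14\iota(E)\le\sigma_2(E)\le4\iota(E)$.
\end{lemma}
\begin{proof}
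Let $\eps>\sigma_2(E)$ and let $a,b$ be effects. Rescaling the interval $[-e,e]$, we find $c$ with $0,a+b-e\le c\le a+2\eps e,b+2\eps e$. The positive elements
\[
 c,\quad a+2\eps e-c,\quad b+2\eps e-c,\quad e-a-b+c
\]
have sum $(1+4\eps)e$, and their marginals dominate $(a,e-a)$ and $(b,e-b)$. Thus $\iota(E)\le4\eps$.

Now let $\eps>\iota(E)$. We claim that for $\phi,\psi\in E^*$ and every effect $b$,
\begin{equation}\label{eq:lub}
 \phi\ge0,\psi\implies(\phi-\psi_+)(b)\ge-\eps(\|\phi\|+\|\psi\|).
\end{equation}
Given $\theta>0$, choose an effect $a$ with $\psi(2a-e)\ge\|\psi\|-2\theta$, that is, $\psi_+(e-a)+\psi_-(a)\le\theta$. Take compatible measurements $(\tilde a,e-\tilde a)$ and $(\tilde b,e-\tilde b)$ as in the definition of $\eps$-compatibility. Then $a\le(1+\eps)\tilde a\le a+\eps e$, and likewise for $b$. Multiplying the first effect of their joint measurement by $1+\eps$, we obtain $c$ with
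\[
 0,\ a+b-(1+\eps)e\le c\le a+\eps e,\ b+\eps e .
\]
Therefore $\psi_+(b)-\theta-\eps\|\psi\|\le\psi(c)\le\phi(c)\le\phi(b)+\eps\|\phi\|$, which proves \eqref{eq:lub}.

With the data of \eqref{eq:sigma} for $m=2$, let $\psi=\mu_1-\nu_1=\nu_2-\mu_2$. As $\pm\psi\le\mu_1+\mu_2$, we have $\|\psi\|\le1$. The array
\[
 z_{11}=\mu_1-\psi_+,\quad z_{12}=\psi_+,\quad z_{21}=\psi_-,\quad z_{22}=\nu_2-\psi_+
\]
has row sums $\mu_j$ and column sums $\nu_k$. By \eqref{eq:lub},
\[
 \sum\mu_j(a_j)-\sum\nu_k(b_k)=-\sum z_{jk}(b_k-a_j)\le4\eps .
\]
Hence $\sigma_2(E)\le4\eps$.
\qed\end{proof}

When $\iota(E)=0$, \eqref{eq:lub} says that $\psi_+$ is the least upper bound of $0$ and $\psi$. So $E^*$ is a lattice, which is the nontrivial direction of Kuramochi's theorem.

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:steer}}\label{sec:main}

Let $E$, $\eps$ and $\Pi$ be as in Theorem~\ref{thm:main}. We first show that every fixed computation with maxima and minima is valid in $E$ up to $O(\eps)$. We then build a Boolean algebra of approximate projections, taking care that the errors do not accumulate.

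We write $a\lesssim b$ for $a\le b+C\eps e$, and $a\approx b$ for $\|a-b\|\le C\eps$. When these symbols occur in a hypothesis, the constants in the conclusion depend only on those in the hypothesis. The constant $\eps_0$ will be decreased finitely many times without comment.

By a \emph{limit} of a bounded net $(y_\alpha)$ in $E$ we mean $y=\Pi y''$, where $y''$ is a weak$*$ cluster point in $E^{**}$. By \eqref{eq:almostpos}, if $\|y_\alpha\|,\|z\|\le R$, then
\begin{equation}\label{eq:limit}
 y_\alpha\le z\text{ eventually}\implies y\le z+R\eps e,
\end{equation}
and similarly for lower bounds.

\begin{lemma}\label{lem:plus}
For each $b\in E$ there is $b^\oplus\in E$ with $0,b\le b^\oplus\le2\|b\|e$ such that
\begin{equation}\label{eq:least}
 0,b\le c\le3\|b\|e\implies b^\oplus\le c+12\eps\|b\|e .
\end{equation}
Moreover, for each positive $\rho\in E^*$ there are positive $u,v\in E^*$ with
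\begin{equation}\label{eq:split}
 \|\rho-u-v\|\le12\eps\|\rho\|,\qquad u(b^\oplus-b)+v(b^\oplus)\le12\eps\|b\|\|\rho\| .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\|b\|=\|\rho\|=1$. Let $U=\{c:0,b\le c\le3e\}$. For each finite $F\subset U$ containing $e$, Lemma~\ref{lem:dual}, rescaled to $[-e,3e]$, gives $c_F$ with $0,b\le c_F\le c+4\eps e$ for all $c\in F$. Let $y$ be a limit of $(c_F)$ and put $b^\oplus=y+4\eps e$. Then \eqref{eq:limit} with $R=4$ gives $0,b\le b^\oplus$ and \eqref{eq:least}. Taking $c=e$ shows that $b^\oplus\le2e$.

The constraints defining $U$ hold strictly at $2e$. So Lagrange duality provides positive functionals $u,v,w$ with
\[
 \rho(c)-u(c-b)-v(c)-w(3e-c)\ge\inf\rho(U)\ge\rho(b^\oplus)-12\eps\qquad(c\in E).
\]
This forces $\rho=u+v-w$. Taking $c=b^\oplus$ and using $3e-b^\oplus\ge e$ gives \eqref{eq:split}.
\qed\end{proof}

Fix a choice of $b^\oplus$ for each $b$. A \emph{term} is an expression formed from variables and the constant $1$ by linear combinations and the operation $x\mapsto x^+=\max(x,0)$. A term can also be evaluated in $E$, by reading $1$ as $e$ and $x^+$ as $x^\oplus$. We use the terms
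\begin{gather*}
 x\vee y=y+(x-y)^+,\qquad x\wedge y=x-(x-y)^+,\qquad|x|=x\vee(-x),\\
 d(x)=|x|\wedge|1-x|,\qquad r_{s,t}(x)=\frac{(x-s)^+-(x-t)^+}{t-s}\quad(s<t).
\end{gather*}

\begin{lemma}[transfer]\label{lem:transfer}
Let $t,s_1,\dots,s_l$ be terms such that $t(x)\le0$ for every $x\in[-2,2]^n$ with $s_1(x),\dots,s_l(x)\le0$. There is a constant $L$, depending only on the terms, such that for $\theta\ge0$ and $a\in E^n$ with all $\|a_i\|\le2$,
\[
 s_1(a),\dots,s_l(a)\le\theta e\implies t(a)\le L(\theta+\eps)e .
\]
\end{lemma}
\begin{proof}
Here $L$ denotes constants depending only on the terms. Divide the cube into finitely many polytopes on which $t$ and all $s_j^+$ are affine. Inspecting the vertices shows that $t\le L\sum_js_j^+$ on the cube.

Let $b_1,\dots,b_N$ be the elements to which $\oplus$ is applied when the terms are evaluated at $a$. Their norms are at most $L$. For $\psi\in E^*$ let
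\[
 D_i(\psi)=\psi(b_i^\oplus)-\psi(b_i)^+=\min\{\psi(b_i^\oplus),\psi(b_i^\oplus-b_i)\},\qquad D=\sum_iD_i .
\]
Each $D_i$ is positively homogeneous, superadditive, $L$-Lipschitz, and nonnegative on positive functionals. For a state $\omega$ and each of our terms $s$, induction on subterms gives $|\omega(s(a))-s(\omega(a))|\le LD(\omega)$. Consequently
\begin{equation}\label{eq:local}
 \omega(t(a))\le L(\theta+D(\omega)).
\end{equation}

Start from a single state $\rho$. For $i=1,\dots,N$ in turn, replace each current functional $\psi$ by the pair $u,v$ given by \eqref{eq:split} for $b_i$. Then
\[
 D_i(u)+D_i(v)\le L\eps\|\psi\|,\qquad
 D_j(u)+D_j(v)\le D_j(\psi)+L\eps\|\psi\|\quad(j\ne i).
\]
After $N$ rounds we have states $\omega_k$ and weights $\lambda_k\ge0$ with $\|\rho-\sum\lambda_k\omega_k\|\le L\eps$ and $\sum\lambda_kD(\omega_k)\le L\eps$. Summing \eqref{eq:local} gives $\rho(t(a))\le L(\theta+\eps)$.
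\qed\end{proof}

We shall apply the lemma only to a fixed finite collection of terms, so its constants are absolute. For example, $\|a\|\le2$ implies $0\lesssim r_{s,t}(a)\lesssim e$, and hence $\|r_{s,t}(a)\|\le2$, for the few pairs $(s,t)$ used below.

Write $a\prec b$ for $a\wedge(e-b)\lesssim0$. For real numbers, $x\wedge(1-y)\le0$ means that $x>0$ implies $y\ge1$. The next lemma is what allows an infinite iteration.

\begin{lemma}\label{lem:chain}
If $\|u_i\|\le2$ and $u_0\prec u_1\prec\dots\prec u_k$ with a common constant, where $k\ge1$, then $u_0\prec u_k$ with a constant independent of $k$.
\end{lemma}
\begin{proof}
For $k\le2$ this follows by transfer. For real numbers,
\[
 w\wedge(1-x)\le0,\quad x\wedge(1-y)\le\tfrac14,\quad y\wedge(1-z)\le0
\]
together imply $w\wedge(1-z)\le0$. Indeed, $w>0$ gives $x\ge1$, then $y\ge\frac34$, then $z\ge1$. By transfer there is therefore one constant $C_1$, which we take large enough for $k\le2$, such that for all $k\ge3$
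\[
 u_1\wedge(e-u_{k-1})\le e/4\implies u_0\wedge(e-u_k)\le C_1\eps e .
\]
If $C_1\eps\le\frac14$, induction on $k$ proves the lemma with the constant $C_1$.
\qed\end{proof}

\begin{lemma}\label{lem:limit}
Let $(y_\alpha)$ be a net with $0\lesssim y_\alpha\lesssim e$. Suppose that for each $\alpha$ we have $y_\alpha\prec y_{\alpha'}$ eventually in $\alpha'$, with a common constant. Then each limit $p$ satisfies $0\lesssim p\lesssim e$, $d(p)\lesssim0$, and $y_\alpha\lesssim p$ for all $\alpha$.
\end{lemma}
\begin{proof}
For $x,y,z\in[0,1]$ we have
\begin{align}
 x\wedge(1-y)\le0&\implies x\le y,\label{eq:imp1}\\
 x\wedge(1-y)\le0,\ y\le z&\implies x\le z-d(z).\label{eq:imp2}
\end{align}
By \eqref{eq:limit}, $0\lesssim p\lesssim e$. Transfer of \eqref{eq:imp1}, followed by \eqref{eq:limit}, gives $y_\alpha\lesssim p$ for all $\alpha$. Transfer of \eqref{eq:imp2} for $(y_\alpha,y_{\alpha'},p)$ then gives $y_\alpha\lesssim p-d(p)$ for all $\alpha$. By \eqref{eq:limit} again, $p\lesssim p-d(p)$.
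\qed\end{proof}

\begin{lemma}\label{lem:sep}
If $\|a\|\le1$, there is $p$ with $0\lesssim p\lesssim e$, $d(p)\lesssim0$ and
\[
 4a-3e\lesssim p\lesssim\tfrac23(e+a).
\]
\end{lemma}
\begin{proof}
Put $x_0=a$ and
\[
 x_{n+1}=r_{1/2,3/4}(x_n),\qquad y_n=r_{3/4,1}(x_n),\qquad z_n=r_{1/4,1/2}(x_n).
\]
Inductively $\|x_n\|\le2$. Transfer in the single variable $x_n$ gives $y_n\prec y_{n+1}$, $y_n\prec z_n$ and $z_{n+1}\prec z_n$, with a constant independent of $n$. By Lemma~\ref{lem:chain}, $y_n\prec y_m$ for $n<m$, and $y_n\prec z_0$. The latter gives $y_n\lesssim z_0$ by \eqref{eq:imp1}. By Lemma~\ref{lem:limit} and \eqref{eq:limit}, a limit $p$ of $(y_n)$ has $0\lesssim p\lesssim e$, $d(p)\lesssim0$ and $y_0\lesssim p\lesssim z_0$. Finally transfer the inequalities $4x-3\le r_{3/4,1}(x)$ and $r_{1/4,1/2}(x)\le\frac23(1+x)$, which hold on $[-1,1]$.
\qed\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}

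\emph{A Boolean algebra.} Let $\mathcal Q=\{p\in E:\|p\|\le2,\ d(p)\le e/10\}$ and $h=r_{1/3,2/3}$. For $p,q\in\mathcal Q$ put
\[
 \hat p=h(p),\quad p\sqcup q=h(p\vee q),\quad p\sqcap q=h(p\wedge q),\quad p'=h(e-p),
\]
and write $p\sim q$ if $\|p-q\|\le\frac14$. Real numbers with $d(x)\le\frac1{10}$ lie within $\frac1{10}$ of $0$ or $1$, and $h$ rounds them to that point. We transfer statements about such numbers.

The operations take values with $d\lesssim0$, so they preserve $\mathcal Q$. Also $0,e\in\mathcal Q$. If $\|p-q\|\le\frac12$, then $\|p-q\|\le\frac15+C\eps$, so $\sim$ is an equivalence relation. Replacing an argument of an operation by an equivalent one changes the value by at most $C\eps$. The two sides of each of the finitely many axioms of Boolean algebras differ by at most $\frac1{10}+C\eps$. Hence $\mathcal B=\mathcal Q/{\sim}$ is a Boolean algebra, with $[0]\ne[e]$. Transfer also gives, for $p,q\in\mathcal Q$,
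\begin{gather}
 0\lesssim\hat p\lesssim e,\qquad\hat p+\widehat{p'}\approx e,\qquad d(p)\lesssim0\implies\hat p\approx p,\label{eq:B1}\\
 [p]\le[q]\implies\hat p\lesssim\hat q\text{ and }\hat p\prec\hat q,\label{eq:B2}\\
 \hat p\le\hat q+\tfrac45e\implies[p]\le[q].\label{eq:B3}
\end{gather}

The algebra $\mathcal B$ is complete. Indeed, let $([p_\alpha])$ be an increasing net and let $p$ be a limit of $(\hat p_\alpha)$. By \eqref{eq:B2} and Lemma~\ref{lem:limit}, $p\in\mathcal Q$ and $\hat p_\alpha\lesssim p\approx\hat p$. So $[p]$ is an upper bound by \eqref{eq:B3}. If $[q]$ is another, then $\hat p_\alpha\lesssim\hat q$ for all $\alpha$, whence $\hat p\lesssim\hat q$ and $[p]\le[q]$. The Stone space $X$ of $\mathcal B$ is therefore extremally disconnected. We identify $[p]$ with a clopen subset of $X$.

\emph{States.} Let $[p]\ne[0]$ and let $M$ be the maximum of $\omega(\hat p)$ over the states $\omega$. We claim that $M\ge1-C\eps$. We may assume $M<1$. By \eqref{eq:B3} with $q=0$ we have $M\ge\frac34$, so $b=2\hat p-e$ has norm at least $\frac12$. Also
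\[
 M\hat p-b=e-(2-M)\hat p\ge(1-M)^2e\ge0 .
\]
Thus \eqref{eq:least} applies to $c=M\hat p+C\eps e$ and gives $b^\oplus\lesssim M\hat p$. Hence
\[
 (1-M)\hat p\lesssim\hat p-b^\oplus=\hat p\wedge(e-\hat p)\lesssim0,
\]
by \eqref{eq:B2} with $q=p$. So $(1-M)M\le C\eps$, which proves the claim.

For each nonzero class choose a representative $p$ and a state at which $\hat p\ge1-C\eps$. Regard $\xi\in X$ as an ultrafilter, directed downwards, and let $\omega_\xi$ be a weak$*$ cluster point of the chosen states along $\xi$. By \eqref{eq:B2}, $\omega_\xi(\hat q)\ge1-C\eps$ whenever $[q]$ belongs to the ultrafilter $\xi$. With \eqref{eq:B1} this yields $|\omega_\xi(\hat p)-1_{[p]}(\xi)|\le C\eps$ for all $p\in\mathcal Q$.

\emph{The map $T$.} Since $C(X)$ is a $\mathcal P_1$-space, there is a projection of norm one from $\ell_\infty(X)$ onto $C(X)$. It is positive by \eqref{eq:almostpos}. Let $Ta$ be the image of $(\omega_\xi(a))_{\xi\in X}$ under it. Then $T$ is positive and unital, and
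\begin{equation}\label{eq:T}
 \|T\hat p-1_{[p]}\|\le C\eps\qquad(p\in\mathcal Q).
\end{equation}

To see that $T$ is injective, let $\|a\|=1$. Changing sign if necessary, we may assume that some state takes the value $1$ at $a$. Take $p$ from Lemma~\ref{lem:sep}, so that $\hat p\approx p$. The lower bound for $p$ shows that $[p]\ne[0]$. The upper bound and \eqref{eq:T} then show that $Ta\ge\frac12-C\eps>0$ on the nonempty set $[p]$.

Finally, $\|2\hat p-e\|\le1+C\eps$. Taking convex combinations in \eqref{eq:T}, we find for each $f\in C(X)$ an $a\in E$ with $\|a\|\le(1+C\eps)\|f\|$ and $\|Ta-f\|\le C\eps\|f\|$. Iterating on the remainder shows that $T$ is onto and that $\|T^{-1}\|\le(1+C\eps)/(1-C\eps)$.
\qed

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:steer}.}
Suppose that $E=A(K)$ has a predual. Lemma~\ref{lem:sigma}(iv) gives $\sigma(E)\le\delta(E)$. If $\sigma(E)<\eps_0$, Theorem~\ref{thm:main} gives $\delta(E)\le C\sigma(E)$. Otherwise $\delta(E)\le1\le\sigma(E)/\eps_0$. For general $K$, apply this to $E^{**}$ and use Lemma~\ref{lem:sigma}(iii).
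\qed

\section{Proofs of Theorems~\ref{thm:log} and \ref{thm:counter}}\label{sec:log}

\noindent\textit{Proof of Theorem~\ref{thm:log}.}
By Lemmas~\ref{lem:sigma} and \ref{lem:iota}, $\iota(K)\le4\delta(K)$ and
\[
 1+\sigma(K)\le(1+4\iota(K))^{\lceil\log_2(n+2)\rceil}.
\]
If $\iota(K)\log(n+1)\le1$, this gives $\sigma(K)\le C\iota(K)\log(n+1)$, and Theorem~\ref{thm:steer} gives the upper bound. Otherwise the bound follows from $\delta(K)\le1$.

For the example let $q=1/\eps$, let $p$ be the conjugate exponent, and put
\[
 K=\{x\in\R^n:x\ge0,\ \|x\|_p\le1\}.
\]
An affine function $t+\langle y,x\rangle$ is nonnegative on $K$ if and only if $\|y^-\|_q\le t$. Let $a_j=t_j+\langle y_j,x\rangle$ and $a'_k=t'_k+\langle y'_k,x\rangle$ be two measurements. Put $u_j=y_j^-/t_j$ and $u'_k=(y'_k)^-/t'_k$, with $0/0=0$. The coordinatewise maximum $w_{jk}$ of $u_j$ and $u_k'$ has $\|w_{jk}\|_q\le\lambda:=2^{\eps}\le1+\eps$. The two families of vectors
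\[
 \Big(y_j+\sum_kt_jt'_kw_{jk}\Big)_j,\qquad\Big(y'_k+\sum_jt_jt'_kw_{jk}\Big)_k
\]
are nonnegative and have the same sum. So they are the row and column sums of an array of vectors $z_{jk}\ge0$. The functions
\[
 h_{jk}=t_jt'_k(\lambda-\langle w_{jk},x\rangle)+\langle z_{jk},x\rangle
\]
are nonnegative on $K$, with marginals $a_j+(\lambda-1)t_j$ and $a'_k+(\lambda-1)t'_k$. The measurement $(h_{jk}/\lambda)$ shows that $(a_j)$ and $(a_k')$ are $\eps$-compatible.

Let $\Lambda=n^{\eps}\in(1,2]$. The average of the $n$ unit vectors is also the mixture of $n^{-1/p}(1,\dots,1)$ and $0$ with weights $1/\Lambda$ and $1-1/\Lambda$. Use these decompositions as $(\nu_k)$ and $(\mu_1,\mu_2)$ in \eqref{eq:sigma}, with $a_1=0$, $a_2=1-\sum_ix_i$ and $b_k=1-x_k$. Then $a_j\le b_k$, and the expression in braces equals $1-1/\Lambda$. The functions take values in $[1-\Lambda,1]$. Rescaling them to effects gives
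\[
 \delta(K)\ge\sigma(K)\ge(\Lambda-1)/\Lambda^2\ge\tfrac14\eps\log n,
\]
as required.
\qed

\medskip
For Theorem~\ref{thm:counter} we need a subspace of $L_1$ which is reflexive and yet almost closed under maxima of arbitrarily many functions. We use a one-sided version of the classical embedding of $\ell_p$ in $L_1$ by independent heavy-tailed variables. The martingale decomposition in the proof is Yurinskii's \cite{Yu}.

\begin{lemma}\label{lem:L1}
For every $\kappa>0$ there are a probability space, an exponent $p\in(1,2)$ and a closed subspace $V_0\subset L_1$ isomorphic to $\ell_p$ such that, for all finite families $f_i\in V_0$,
\begin{equation}\label{eq:max}
 \operatorname{dist}\big(\max_if_i,V_0\big)\le\kappa\,\big\|\max_i|f_i|\big\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Take $q\ge10$ with $120/\sqrt q\le\kappa$, and let $p$ be its conjugate exponent. Let $Y,Y_1,Y_2,\dots$ be independent with $\Pb(Y\le t)=\exp(-t^{-p})$ for $t>0$. Their mean is $\mu=q\,\Gamma(1+1/q)\in[0.88q,q]$. Since $\Pb(Y>t)\le t^{-p}$, for $s,t\ge0$ we have
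\begin{equation}\label{eq:tails}
 \Ex\min(sY,t)^2\le3s^pt^{2-p},\qquad\Ex(sY-1)^+\le s^p/(p-1).
\end{equation}
Let $V_0$ be the closed span of $1$ and the $Y_j$. By continuity it suffices to prove \eqref{eq:max} for $f_i=c_i+\sum_{j\le n}a_{ij}Y_j$. Put $\Psi=\max_i|f_i|$ and $s_j=\max_i|a_{ij}|$, and normalize so that $\Ex\Psi=1$.

We first show that
\begin{equation}\label{eq:lower}
 \|s\|_p\le5/q .
\end{equation}
Let $(Y'_j)$ be an independent copy of $(Y_j)$. Averaging over the signs of the $Y_j-Y_j'$, and then using Jensen's inequality, we get
\begin{align*}
 2&\ge\Ex\max_i\Big|\sum_ja_{ij}(Y_j-Y'_j)\Big|\ge\Ex\max_js_j|Y_j-Y'_j|\\
 &\ge\Ex\max_js_j|Y_j-\mu|\ge\Ex\big(\max_js_jY_j-\mu\|s\|_p\big)^+ .
\end{align*}
The variable $\max_js_jY_j$ has the law of $\|s\|_pY$. Moreover
$\Ex(Y-\mu)^+=\Ex(\mu-Y)^+\ge(\mu-2)\Pb(Y\le2)\ge0.4q$.
This proves \eqref{eq:lower}.

For a single function, \eqref{eq:lower} says that $\|\sum a_j(Y_j-\mu)\|_1\ge\frac q5\|a\|_p$. Conversely, if $\|a\|_p=1$, truncating $|a_j|Y_j$ at $1$ and using \eqref{eq:tails} bounds this norm by $\sqrt3+2/(p-1)$. So $V_0\cong\R\oplus\ell_p\cong\ell_p$.

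Let $\alpha_j=\max_ia_{ij}$ and $G=\max_if_i-\sum_j\alpha_jY_j$. It remains to prove that $\Ex|G-\Ex G|\le\kappa$. A superscript $(j)$ will mean that $Y_j$ has been replaced by $0$. Then
\[
 0\le G^{(j)}-G\le2\min(s_jY_j,\Psi^{(j)}),
\]
where the bound $2\Psi^{(j)}$ comes from an index $i$ with $a_{ij}=\alpha_j$.

Let $\Ex_j$ be the conditional expectation given $Y_1,\dots,Y_j$, and let $M=\max_{0\le j\le n}\Ex_j\Psi\ge1$. Doob's inequality $\Pb(M>t)\le1/t$ gives $\Ex M^{1/2}\le2$. By \eqref{eq:lower},
\[
 \Ex_j\Psi^{(j)}=\Ex_{j-1}\Psi^{(j)}\le M+\mu s_j\le6M .
\]
The martingale differences of $G$ are $d_j=(\Ex_j-\Ex_{j-1})(G-G^{(j)})$, and
$|\Ex_j(G-G^{(j)})|\le2\min(s_jY_j,\Ex_{j-1}\Psi^{(j)})$.
So \eqref{eq:tails} and \eqref{eq:lower} give
\[
 H:=\sum_j\Ex_{j-1}d_j^2\le12\|s\|_p^p(6M)^{2-p}\le360M/q .
\]
Stop the martingale just before the sum of the conditional variances exceeds $t^2$. Chebyshev's inequality gives
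\[
 \Pb(|G-\Ex G|>t)\le\Pb(H>t^2)+t^{-2}\,\Ex\min(H,t^2).
\]
Integration in $t$ yields $\Ex|G-\Ex G|\le3\Ex H^{1/2}\le120/\sqrt q$.
\qed\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:counter}.}
We may assume $\eps\le1$. Let $\eta=\eps/4$ and take $V_0$ from Lemma~\ref{lem:L1} with $\kappa<\eta^2$. We enlarge $V_0$ so that it has enough positive elements. In the $L_1$-space $L=L_1\oplus_1L_1$ consider
\[
 V=\{(u,y):u-\eta y\in V_0\},\qquad V_+=V\cap L_+,\qquad e(u,y)=\int u+\int y .
\]
For $v=(u,y)\in V$ and $w=|u|/\eta+|y|$, both $(\eta w,w)$ and $v+(\eta w,w)$ are in $V_+$, with norms at most a fixed multiple of $\|v\|$. Hence $E=V^*$, with the dual cone and the unit $e$, is an order-unit Banach space whose norm is equivalent to the dual norm. Its unit ball $[-e,e]$ is weakly$*$ closed, so $E$ has a predual. Let $K$ be its state space.

Since $V\cong\ell_p\oplus L_1$, both $E$ and $E^{**}$ have an infinite-dimensional reflexive complemented subspace. A space $C(X)$ has none, by the Dunford--Pettis property.

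Next we show that any finitely many $\rho_k=(u_k,y_k)\in V_+$ have an upper bound $\rho\in V$ with
\begin{equation}\label{eq:major}
 e(\rho)\le(1+\eps)N,\qquad N:=\big\|\max_k\rho_k\big\|_L .
\end{equation}
Put $\bar u=\max u_k$, $\bar y=\max y_k$ and $f_k=u_k-\eta y_k\in V_0$. Then $f_k\le\bar u$ and $|f_k|\le\bar u+\bar y$. By \eqref{eq:max} there is $f\in V_0$ with $\|\max f_k-f\|_1\le\eta^2N$. Let
\[
 y=\bar y+\eta^{-1}(\max_kf_k-f)^+,\qquad\rho=(f+\eta y,\,y)\in V .
\]
Then $\rho\ge\rho_k$ for all $k$, and
\[
 e(\rho)\le\int\bar u+\eta^2N+(1+\eta)\Big(\int\bar y+\eta N\Big)\le(1+4\eta)N .
\]

Now let $(a_k)_{k=1}^m$ be a measurement on $E$. Define a sublinear functional on $L^m$ by $P(v)=(1+\eps)\int(\max_kv_k)^+$. By \eqref{eq:major}, $\sum a_k(\rho_k)\le P((\rho_k))$ for $(\rho_k)\in V_+^m$. So
\[
 v\mapsto\inf\Big\{P(v+(\rho_k))-\sum_ka_k(\rho_k):(\rho_k)\in V_+^m\Big\}
\]
is finite and sublinear, and by the Hahn--Banach theorem it has a linear minorant. This minorant is at most $P$, and it is at least $\sum a_k(\rho_k)$ on $V_+^m$. It therefore has the form $(1+\eps)\sum\int g_kv_k$ with $g_k\in L^*$, $g_k\ge0$ and $\sum g_k\le1$. Increase $g_1$ so that $\sum g_k=1$. Then
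\[
 a_k\le(1+\eps)\,g_k|_V .
\]
Do this for each member $x$ of a finite family of measurements. The measurements $(g^x_k|_V)_k$ are the marginals of $\big((\prod_xg^x_{k_x})|_V\big)$, so the family is $\eps$-compatible.
\qed

\section{Proof of Theorem~\ref{thm:broad}}\label{sec:broad}

The map $B(a,b)=S(Ta\cdot Tb)$ shows that $\beta(K)\le\delta_+(K)$. For the converse let $E=A(K)$ and let $B$ be as in the definition of $\beta(K)$, with error $\eps$. Since $\delta_+(K)\le2$, we may assume that $\eps$ is below an absolute constant. We obtain a rough classical model from Theorem~\ref{thm:main}, and then sharpen it by majority votes among three copies.

\emph{Step 1: a rough model.} Composing $B$ along a binary tree of depth $D$ gives a positive unital multilinear map $B_N$ of $N=2^D$ arguments. Its one-variable marginals are within $D\eps$ of the identity. Let $a_1,a_2$ be effects, $g=a_2-a_1$ and $g_{\pm1}=(e\pm g)/2$. For a function $f$ on $\{\pm1\}^N$ put
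\[
 \langle f\rangle=\sum_sf(s)B_N(g_{s_1},\dots,g_{s_N}).
\]
This map is positive and unital. Let $\bar s=N^{-1}\sum s_j$. Since $\langle\bar s\rangle\ge g-D\eps e$, the element $c=a_1+\langle\bar s^+\rangle+D\eps e$ dominates $a_1$ and $a_2$.

Let $\phi(t)=\min(1,\sqrt N\,t^+)$. The function $\phi_j(s)=\phi(\bar s-s_j/N)$ does not depend on $s_j$, and
\[
 \bar s^+\le\bar s\,\phi(\bar s)+N^{-1/2}\le N^{-1}\sum_js_j\phi_j(s)+2N^{-1/2}.
\]
Let $b\ge a_1,a_2$ be an effect. In $\langle s_j\phi_j\rangle$, summation over $s_j$ puts $g$ in the $j$th slot. Replacing it by the larger element $b-a_1\ge0$, and then $\phi_j$ by $1$, gives $\langle s_j\phi_j\rangle\le b-a_1+D\eps e$. Hence $c\le b+(2D\eps+2N^{-1/2})e$, and
\[
 \sigma(E)\le2D\eps+2^{1-D/2}.
\]
Put $\gamma=10^{-4}$. Choose $D$ large, and then assume $\eps\le\gamma$ small enough. Theorem~\ref{thm:main} gives an extremally disconnected $X$ and a positive unital bijection $T_0\colon E\to C(X)$ with $\|T_0^{-1}\|\le1+\gamma$.

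\emph{Step 2: accurate projections.} Write $[a,b,c]=B(a,B(b,c))$. This trilinear map is positive and unital, and its marginals are within $2\eps$ of the identity. Writing each argument of norm at most one as $(e+a)/2-(e-a)/2$ shows that it is contractive.

Let $T\colon E\to C(X)$ be any positive unital bijection with $\|T^{-1}\|\le2$. If two slots contain effects $p,q$ and the third has norm at most one, then
\begin{equation}\label{eq:small}
 \|[\,\cdot,\cdot,\cdot\,]\|\le2\|\min(Tp,Tq)\|+4\eps .
\end{equation}
Indeed, by positivity we may put $e$ in the third slot, and then the value is positive and below both $p+2\eps e$ and $q+2\eps e$.

For an effect $p$ let $\bar p=e-p$, and define the effect
\[
 \Phi(p)=[p,p,p]+[\bar p,p,p]+[p,\bar p,p]+[p,p,\bar p].
\]
For clopen $A\subset X$ let $\mathcal U_A$ be the closed set of effects $p$ with $\|T_0p-1_A\|\le10^{-2}$. We claim that for $A\subset A'$, $p\in\mathcal U_A$, $q\in\mathcal U_{A'}$ and $\theta\in[0,1]$,
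\begin{equation}\label{eq:contr}
 p-q\le\theta e\implies\Phi(p)-\Phi(q)\le\theta e/4 .
\end{equation}
With $z=p-q$, changing one slot at a time gives
\[
 \Phi(p)-\Phi(q)=[z,p,\bar p]+[z,\bar p,p]+[q,z,\bar p]+[\bar q,z,p]+[q,\bar q,z]+[\bar q,q,z].
\]
In the third term use $z=(1-\theta)z+\theta z\le\theta(p+\bar q)$, and in the others use $z\le\theta e$. We get $\theta$ times a sum of seven terms. Each has norm at most $0.02+4\eps$ by \eqref{eq:small} for $T_0$, and \eqref{eq:contr} follows.

The effect $p_0=(T_0^{-1}1_A+\gamma e/2)/(1+\gamma)$ has $\|T_0p_0-1_A\|\le\gamma$. The identity $\Phi(p)-[p,e,e]=[\bar p,p,p]-[p,\bar p,\bar p]$ and \eqref{eq:small} give $\|\Phi(p_0)-p_0\|\le14\gamma$. By \eqref{eq:contr}, $\Phi$ is $\frac14$-Lipschitz on $\mathcal U_A$. So for $p\in\mathcal U_A$,
\[
 \|T_0\Phi(p)-1_A\|\le\tfrac12(10^{-2}+\gamma)+15\gamma\le10^{-2}.
\]
Thus $\Phi$ has a unique fixed point $p_A\in\mathcal U_A$, and $\|T_0p_A-1_A\|\le20\gamma$. By uniqueness $p_X=e$ and $p_{X\setminus A}=e-p_A$. By \eqref{eq:contr}, $A\subset A'$ implies $p_A\le p_{A'}$.

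Let $A\ne\emptyset$, and let $\theta\le20\gamma$ be the minimum of $\bar p_A$ over the states, attained at $\omega$. Apply $\omega$ to the eight brackets with entries $p_A$ or $\bar p_A$, and let $\pi_k$ be the total for those with exactly $k$ entries $\bar p_A$. The fixed point equation and the marginal bounds give
\[
 \pi_2+\pi_3=\theta,\qquad\pi_1+2\pi_2+3\pi_3\le3\theta+6\eps .
\]
So $\pi_1\le\theta+6\eps$ and $\pi_0\ge\frac23$. On the other hand, $\bar p_A\ge\theta p_A$ gives $\pi_1\ge3\theta\pi_0\ge2\theta$. Hence $\theta\le6\eps$.

By monotonicity and compactness, for each $\xi\in X$ there is a state $\omega_\xi$ with $\omega_\xi(p_A)\ge1-6\eps$ for all clopen $A\ni\xi$. As in Section~\ref{sec:main}, these states define a positive unital $T\colon E\to C(X)$ with
\begin{equation}\label{eq:Tgood}
 \|Tp_A-1_A\|\le6\eps .
\end{equation}
By \eqref{eq:clopen}, $\|TT_0^{-1}-\id\|\le2(40\gamma+6\eps)$. So $T$ is bijective and $\|T^{-1}\|\le2$.

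\emph{Step 3: a positive approximate inverse.} Let $(A_i)_{i\in I}$ be a finite clopen partition of $X$, with empty parts allowed, and let $(a_i)_{i\in I}$ be a measurement. For $J\subset I$ put $a_J=\sum_{i\in J}a_i$ and $A_J=\bigcup_{i\in J}A_i$. Call $\max_J\|a_J-p_{A_J}\|$ the \emph{error} of the measurement. We describe two operations.

First, given a clopen set $F$, refine the partition by $F$ and replace $a_i$ by $B(a_i,p_F)$ and $B(a_i,\bar p_F)$. For effects $p,q$ we have
\[
 0,\ p+q-(1+2\eps)e\le B(p,q)\le p+\eps e,\ q+\eps e .
\]
So \eqref{eq:Tgood} gives $\|TB(p_A,p_F)-1_{A\cap F}\|\le C\eps$. A partial sum of the new measurement has the form $B(a_J,p_F)+B(a_{J'},\bar p_F)$. If the old error is $\theta$, replacing $a_J,a_{J'}$ by $p_{A_J},p_{A_{J'}}$ changes this sum by at most $\theta$. As $\|T^{-1}\|\le2$, the new error is at most $\theta+C\eps$.

Second, suppose that the error is $\theta\le10^{-3}$, so that $a_J\in\mathcal U_{A_J}$. Form the measurement $([a_i,a_j,a_k])$ and report the repeated index if there is one, and the first index otherwise. Call the result $(a'_i)$. Then $\|a'_J-\Phi(a_J)\|\le\|w\|$, where $w$ is the sum of $[a_i,a_j,a_k]$ over triples of distinct indices.

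Assign the indices independently and uniformly to three classes $J_1,J_2,J_3$. Then $w=27\,\Ex[a_{J_1},a_{J_2},a_{J_3}]$. Write each $a_{J_l}$ as $p_{A_{J_l}}$ plus a remainder of norm at most $\theta$, and expand. A term containing two of the $p_{A_{J_l}}$ has norm at most $C\eps$, by \eqref{eq:small} and \eqref{eq:Tgood}. The other terms contribute at most $4\theta^2$. Together with \eqref{eq:contr}, this bounds the error of $(a_i')$ by
\[
 \theta/4+108\theta^2+C\eps\le\theta/2+C\eps .
\]

Let $C_1$ be a constant valid for both operations, and assume $4C_1\eps\le10^{-3}$. Performing the two in succession preserves the bound $3C_1\eps$ on the error. Starting from the trivial partition, we therefore obtain a measurement with error at most $3C_1\eps$ for a partition generating any given finite algebra $\mathcal A$ of clopen sets.

Choose $\xi_i\in A_i$, with $\xi_i$ arbitrary if $A_i=\emptyset$, and put $S_{\mathcal A}f=\sum_if(\xi_i)a_i$. This map is positive and unital, and $\|S_{\mathcal A}1_A-p_A\|\le3C_1\eps$ for $A\in\mathcal A$. A pointwise weak$*$ cluster point $S$ of the net $(S_{\mathcal A})$ has these properties for all clopen $A$. By \eqref{eq:clopen} and \eqref{eq:Tgood}, $\|TS-\id\|\le C\eps$. Finally $ST-\id=T^{-1}(TS-\id)T$, so $\delta_+(K)\le C\eps$.
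\qed

\section{Proof of Theorem~\ref{thm:inj}}\label{sec:inj}

Let $Z\ne0$ be a $\mathcal P_{1+\eps}$-space. We realize $Z$ as the odd part of an order-unit space and apply Theorem~\ref{thm:main}.

Embed $Z$ in $\ell_\infty(\Gamma)$, where $\Gamma$ is the unit sphere of $Z^*$, and let $P$ be a projection onto $Z$ with $\|P\|\le1+\eps$. The functional $f\mapsto(Pf)(\gamma)$ extends $\gamma$, so its norm lies in $[1,1+\eps]$. Replacing each of these functionals by its modulus defines a positive operator $Q$ with
\[
 Qf=\sup_{|g|\le f}Pg\quad(f\ge0),\qquad1\le Q1\le1+\eps .
\]
If $|g|\le f$, then $Pg=P^2g\le Q|Pg|\le Q^2f$. So $Q^2-Q$ is positive, and its norm is $\|Q^21-Q1\|\le\eps(1+\eps)$. The unital operator $Mf=Qf/Q1$ satisfies $\|M-Q\|\le\eps$, and hence $\|M^2-M\|\le C\eps$. The binomial series therefore defines a projection
\[
 R=\tfrac12\Big(\id+(2M-\id)\big(\id+4(M^2-M)\big)^{-1/2}\Big)
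\]
with $R1=1$ and $\|R-Q\|\le C\eps$.

On $\ell_\infty(\Gamma)\oplus_\infty\ell_\infty(\Gamma)$ consider the projection
\[
 (f+g,f-g)\mapsto(Rf+Pg,Rf-Pg).
\]
Since $|Rf|+|Pg|\le Q(|f|+|g|)+C\eps\|f\|$, its norm is at most $1+C\eps$. Its range $E$ contains the constants, so it is an order-unit Banach space. It is also a $\mathcal P_{1+C\eps}$-space, and $\sigma(E)\le C\eps$ by Lemma~\ref{lem:sigma}(iv). Theorem~\ref{thm:main} gives $T\colon E\to C(X)$ with $\|T^{-1}\|\le1+\delta$, where $\delta\le C\eps$ and $X$ is extremally disconnected.

Exchanging the two summands is a unital isometric involution $\tau$ of $E$, whose $(-1)$-eigenspace is isometric to $Z$. So $U=T\tau T^{-1}$ is a unital involution of $C(X)$ with $\|U\|\le1+\delta$. We show that it is close to an isometric involution.

Let $A$ be clopen, $f=2\cdot1_A-1$ and $h=(1-|Uf|)^+$. Then $\|Uf\pm h\|\le1+\delta$, so $\|f\pm Uh\|\le(1+\delta)^2$. As $|f|=1$, this gives $\|Uh\|\le3\delta$ and $\|h\|\le6\delta$. Hence the set $A^*=\{Uf>0\}$ is clopen and $\|U1_A-1_{A^*}\|\le3\delta$. For small $\delta$ the map $A\mapsto A^*$ is an involution, because $U$ is, and it preserves inclusion by \eqref{eq:almostpos}. It is therefore a Boolean automorphism, and it induces an isometric involution $J$ of $C(X)$. By \eqref{eq:clopen}, $\|U-J\|\le6\delta$.

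The operator $W=\frac12(\id+JU)$ satisfies $\|W-\id\|\le3\delta$ and $WU=JW$. So $WT$ maps the $(-1)$-eigenspace of $\tau$ onto that of $J$, with distortion at most $1+C\eps$. The latter eigenspace is the range of the contractive projection $(\id-J)/2$ on $C(X)$, and hence is a $\mathcal P_1$-space. By Kelley's theorem \cite{Ke} it is isometric to $C(X')$ with $X'$ extremally disconnected.
\qed

\begin{thebibliography}{99}

\bibitem{Alf} Alfsen, E.M.: Compact Convex Sets and Boundary Integrals. Springer (1971)

\bibitem{Al} Alspach, D.E.: Small into isomorphisms on $L_p$ spaces. Illinois J. Math. \textbf{27}, 300--314 (1983)

\bibitem{AJ} Alspach, D.E., Johnson, W.B.: Projections onto $L_1$ subspaces of $L_1(\mu)$. In: Banach Spaces, Harmonic Analysis, and Probability Theory, Lecture Notes in Math. \textbf{995}. Springer (1983)

\bibitem{ALPP} Aubrun, G., Lami, L., Palazuelos, C., Pl\'avala, M.: Entangleability of cones. Geom. Funct. Anal. \textbf{31}, 181--205 (2021)

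\bibitem{BBLW} Barnum, H., Barrett, J., Leifer, M., Wilce, A.: Generalized no-broadcasting theorem. Phys. Rev. Lett. \textbf{99}, 240501 (2007)

\bibitem{BHSS} Busch, P., Heinosaari, T., Schultz, J., Stevens, N.: Comparing the degrees of incompatibility inherent in probabilistic physical theories. EPL \textbf{103}, 10002 (2013)

\bibitem{DHR} Dilworth, S.J., Howard, R., Roberts, J.W.: On the size of approximately convex sets in normed spaces. arXiv:math/9908086

\bibitem{Go} Goodner, D.B.: Projections in normed linear spaces. Trans. Amer. Math. Soc. \textbf{69}, 89--108 (1950)

\bibitem{Ha} Haapasalo, E.: Robustness of incompatibility for quantum devices. J. Phys. A \textbf{48}, 255303 (2015)

\bibitem{Je} Jen\v{c}ov\'a, A.: Incompatible measurements in a class of general probabilistic theories. Phys. Rev. A \textbf{98}, 012133 (2018)

\bibitem{Ke} Kelley, J.L.: Banach spaces with the extension property. Trans. Amer. Math. Soc. \textbf{72}, 323--326 (1952)

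\bibitem{Ki} Kitaev, A.: Almost-idempotent quantum channels and approximate $C^*$-algebras. arXiv:2405.02434

\bibitem{Ku} Kuramochi, Y.: Compatibility of any pair of $2$-outcome measurements characterizes the Choquet simplex. Positivity \textbf{24}, 1479 (2020)

\bibitem{Na} Nachbin, L.: A theorem of the Hahn--Banach type for linear transformations. Trans. Amer. Math. Soc. \textbf{68}, 28--46 (1950)

\bibitem{Pl} Pl\'avala, M.: All measurements in a probabilistic theory are compatible if and only if the state space is a simplex. Phys. Rev. A \textbf{94}, 042108 (2016)

\bibitem{Yu} Yurinskii, V.V.: Exponential bounds for large deviations. Theory Probab. Appl. \textbf{19}, 154--155 (1974)

\bibitem{Zi1} Zippin, M.: The finite-dimensional $P_\lambda$ spaces with small $\lambda$. Israel J. Math. \textbf{39}, 359--364 (1981)

\bibitem{Zi2} Zippin, M.: Extension of bounded linear operators. In: Handbook of the Geometry of Banach Spaces, vol.~2. North-Holland (2003)

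\end{thebibliography}

\end{document}
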